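\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{{\bf e}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bbF}{\mathbb{F}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\trdeg}{trdeg}
\numberwithin{equation}{section}

\begin{document}

\title[Volume forms and finite-dimensional algebras]{Essential dimension of inseparable volume forms and of finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{12F15, 17B50, 20G10}
\keywords{inseparable field extension, essential dimension, volume form, Lie algebra of Cartan type}

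\begin{abstract}
Let $L/K$ be a finite inseparable field extension in characteristic $p$. We prove that every non-zero exact differential form of top degree on $L/K$ can be written as $dx_1\wedge\dots\wedge dx_r$ with $x_1,\dots,x_r\in L$. No extension of $K$ is needed. From this normal form we compute the essential dimension of extensions of any given type equipped with an exact volume form. For $p>3$ we also compute the essential dimension of the associated simple Lie algebras of Cartan type. Finally, we show that over every base field the functor of all $n$-dimensional algebras has essential dimension $n^3-n^2$. This value was left open by Reichstein and Shukla.
\end{abstract}

\maketitle

\section{Introduction}

Fix a base field $k$, contained in every field that we consider. An algebraic object over a field $K$ \emph{descends} to a subfield $K_0$ if it is obtained, up to isomorphism, from an object over $K_0$ by extending scalars. Its \emph{essential dimension} $\ed$ is the least transcendence degree over $k$ of such a subfield. If we may first pass to a finite extension of $K$ of degree prime to a given prime $l$, the resulting number is denoted by $\ed_l$.

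The largest essential dimension $\tau(n)$ of a separable field extension of degree $n$ was introduced by Buhler and Reichstein~\cite{BR}, and no general formula for it is known. Reichstein and Shukla~\cite{RS} solved the corresponding problem for inseparable extensions in characteristic $p$. Such an extension has a type $(n,\e)$, where $n$ is the separable degree and $\e=(e_1,\dots,e_r)$ is a sequence of integers $e_1\geqslant\dots\geqslant e_r\geqslant 1$; see Section~\ref{sect.forms}.

\begin{theorem}[{\cite[Theorem 1.2]{RS}}]\label{thm.rs}
Let $\Char(k)=p>0$. The largest essential dimension of an extension of type $(n,\e)$ is
\[ \tau(n,\e)=n\sum_{i=1}^r p^{\,e_1+\dots+e_i-ie_i}. \]
\end{theorem}

For $n=1$ and $\e=(1,\dots,1)$ this is closely related to the first of the four families of simple Lie algebras of Cartan type. Indeed, $\Der_K(L)$ is then a form of the Jacobson--Witt algebra. The other three families arise from a volume form, a symplectic form or a contact form on $L/K$. Here a new difficulty appears. The differential form has on the order of $p^r$ coefficients, and it is not clear that they can be removed without extending $K$. Our first result removes them for exact volume forms.

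If $L/K$ is of type $(n,\e)$, then $\Omega^1_{L/K}$ has dimension $r$ over $L$. By a \emph{volume form} we mean a non-zero element of $\Omega^r_{L/K}$.

\begin{theorem}\label{thm.main}
Let $\Char(k)=p>0$.

\smallskip
(a) Let $\omega$ be an exact volume form on an extension $L/K$ of type $(n,\e)$. Then there are $x_1,\dots,x_r\in L$ such that
\[ \omega=dx_1\wedge\dots\wedge dx_r. \]

(b) The largest essential dimension of such a pair $(L/K,\omega)$ is $\tau(n,\e)$.
\end{theorem}

Now suppose that $L^p\subset K$ and $[L:K]=p^r$ with $r\geqslant 2$. Let $\s(L/K,\omega)$ be the second derived algebra of the Lie algebra of $K$-derivations of $L$ that annihilate $\omega$. For $p>3$ and $\omega$ exact, this is a $K$-form of the special simple Lie algebra $S(r;\underline 1)^{(1)}$ if $r\geqslant 3$, and of the Hamiltonian simple Lie algebra $H(2;\underline 1)^{(2)}$ if $r=2$.

\begin{theorem}\label{thm.lie}
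Let $k$ be a perfect field of characteristic $p>3$. Suppose that $L^p\subset K$, that $[L:K]=p^r$ with $r\geqslant 2$, and that $\omega$ is an exact volume form on $L/K$. Then $\ed(\s(L/K,\omega))=r$.
\end{theorem}

Field extensions and Lie algebras are objects of the functor $\Alg_n$ of all $n$-dimensional algebras, with no identities imposed on the multiplication. In \cite[Example 3.2]{RS} it is noted that $\ed(\Alg_n)\leqslant n^3$, and the exact value is left open. We determine it.

\begin{theorem}\label{thm.alg}
For every base field $k$, every $n\geqslant 1$ and every prime $l$,
\[ \ed(\Alg_n)=\ed_l(\Alg_n)=n^3-n^2. \]
\end{theorem}

We add four comments on earlier work and on the scope of these results.

\smallskip
(1) Volume forms on truncated polynomial and divided power algebras over an algebraically closed field were classified by Tyurin and by Wilson; see~\cite{Sk}, where the symplectic and contact cases are treated. Twisted forms of the restricted Lie algebras of Cartan type were studied by Serconek and Wilson~\cite{SW}. The point of Theorem~\ref{thm.main}(a) is that the normal form is reached over $K$ itself.

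\smallskip
(2) The proof consists in finding a subfield of $L$ inside the kernel of a linear form. This strategy comes from Kato's proof of the surjectivity of the differential symbol, where a suitable element is found after an extension of degree prime to $p$; see~\cite{KF}. We avoid the extension by using a second variable and Maschke's theorem.

\smallskip
(3) Normal forms for the \emph{generic} $n$-dimensional algebra were given by Popov~\cite{Po}. The content of Theorem~\ref{thm.alg} is that no special algebra needs more parameters. Reichstein and Vistoli~\cite{RV} proved a statement of this kind for homogeneous forms in characteristic $0$. Our argument is a dimension count of the sort commonly used to prove generic freeness, as in~\cite{GG}.

\smallskip
(4) These results fall short of the main open problems in this area. They give no new bound on $\tau(n)$, and none on $\ed(\mathbb Z/p^n)$ in characteristic $p$; for the latter problem, see~\cite{Sh}. They also do not cover contact algebras, or Hamiltonian algebras in more than two variables.

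\smallskip
Section~\ref{sect.forms} collects the facts about inseparable extensions that we use. The key proposition is proved in Section~\ref{sect.kernel}. Theorems~\ref{thm.main} and~\ref{thm.lie} are deduced from it in Sections~\ref{sect.main} and~\ref{sect.lie}. Sections~\ref{sect.aut} and~\ref{sect.alg} contain the proof of Theorem~\ref{thm.alg} and can be read independently.

\section{Differential forms on inseparable extensions}\label{sect.forms}

In Sections~\ref{sect.forms}--\ref{sect.lie} we assume that $\Char(k)=p>0$.

Let $L/K$ be a finite inseparable extension. Let $S$ be the separable closure of $K$ in $L$, and set $n=[S:K]$. Generators $x_1,\dots,x_r$ of $L/S$ form a \emph{normal generating sequence} if each $x_i$ has the largest possible degree $q_i=p^{e_i}$ over $S(x_1,\dots,x_{i-1})$ among the elements of $L$, and $q_i>1$. We will use the following results of Pickert; see \cite[Sections 4 and 5]{RS}.

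\begin{proposition}\label{prop.pickert}
(a) Every generating set of $L/S$ contains a normal generating sequence. The sequence $\e=(e_1,\dots,e_r)$ depends only on $L/S$.

\smallskip
(b) If $x_1,\dots,x_r$ is a normal generating sequence, then $x_i^{q_i}$ is an $S$-linear combination of the monomials $x_1^{q_id_1}\cdots x_{i-1}^{q_id_{i-1}}$ with $0\leqslant d_j<q_j/q_i$.
\end{proposition}

The pair $(n,\e)$ is the type of $L/K$. The relations in part (b) have $\tau(1,\e)$ coefficients in all. The first of these coefficients is $x_1^{q_1}$.

The field $K(L^p)$ contains $S$, and $[L:K(L^p)]=p^r$; see \cite[Remark 4.3]{RS}. Since derivations kill $p$th powers, the extensions $L/K$ and $L/K(L^p)$ have the same de Rham complex. Questions about differential forms thus reduce to the case where $L^p\subset K$.

In that case a generating set $x_1,\dots,x_r$ of $L/K$ is called a \emph{$p$-basis}. The monomials $x_1^{i_1}\cdots x_r^{i_r}$ with $0\leqslant i_j<p$ form a $K$-basis of $L$. The partial derivatives of elements of $L$ span the hyperplane generated by all these monomials except $(x_1\cdots x_r)^{p-1}$. For $f\in L$, write
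\[ \int f\,dx_1\wedge\dots\wedge dx_r \]
for the coefficient of $(x_1\cdots x_r)^{p-1}$ in $f$. Then $\int\colon\Omega^r_{L/K}\to K$ is a non-zero $K$-linear map whose kernel is the space of exact forms. In particular, a change of $p$-basis multiplies $\int$ by an element of $K^*$.

\begin{lemma}\label{lem.duality}
Suppose that $L^p\subset K$. Every $K$-linear map $\lambda\colon L\to K$ is given by $\lambda(f)=\int f\omega$ for a unique $\omega\in\Omega^r_{L/K}$.
\end{lemma}

\begin{proof}
If $\omega\neq 0$, then $L\omega=\Omega^r_{L/K}$, so the linear form attached to $\omega$ is non-zero. Thus $\omega\mapsto\lambda$ is injective. Its source and its target both have dimension $p^r$ over $K$.
\end{proof}

\section{Subfields in the kernel of a linear form}\label{sect.kernel}

\begin{proposition}\label{prop.kernel}
Suppose that $L^p\subset K$ and $[L:K]=p^r$ with $r\geqslant 2$. Let $\lambda\colon L\to K$ be a $K$-linear map with $\lambda(1)=0$. Then $\lambda$ vanishes on some intermediate field of degree $p$ over $K$.
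\end{proposition}

In other words, the equations $\lambda(v)=\lambda(v^2)=\dots=\lambda(v^{p-1})=0$ have a common solution $v\in L\setminus K$.

\begin{proof}
After replacing $L$ by an intermediate field, we may assume that $r=2$. We may also assume that $\lambda\neq 0$. By Lemma~\ref{lem.duality}, $\lambda(f)=\int f\omega$ for a volume form $\omega$.

Choose $x\in L\setminus K$ and set $E=K(x)$. Define $D\colon L\to L$ by
\[ df\wedge dx=(Df)\,\omega. \]
Then $D$ is a non-zero $E$-derivation of $L$, so its kernel is $E$. Since $df\wedge dx$ is exact,
\begin{equation}\label{e.invariance}
\lambda\circ D=0.
\end{equation}
The $E$-derivations of $L$ form a one-dimensional $L$-vector space. Hence $D^p=hD$ for some $h\in L$. Since $D$ commutes with $D^p$, we have $Dh=0$, that is, $h\in E$.

Suppose first that $h=0$. Then $D$ is nilpotent, so there is a $y\in L$ with $Dy\neq 0$ and $D^2y=0$. Thus $Dy\in E^*$ and $E=D(Ey)$. By~\eqref{e.invariance}, $\lambda$ vanishes on $E$, and we are done.

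Now suppose that $h\neq 0$. Set $\Delta=hD$ and $a=h^p$. Since $Dh=0$, we have $\Delta f=D(hf)$ and $\Delta^p=h^pD^p$. Therefore
\[ \lambda\circ\Delta=0\qquad\text{and}\qquad\Delta^p=a\Delta. \]
The gain is that $a$ lies in $K^*$, and not merely in $E^*$.

Let $K'=K(c)$, where $c^{p-1}=a$. This is a Galois extension of $K$, and the order of $\Gamma=\Gal(K'/K)$ divides $p-1$. The ring $L'=L\otimes_KK'$ is a field, and $(L')^p\subset K'$. Extend $\Delta$ and $\lambda$ to $L'$ by $K'$-linearity. The action of $\Gamma$ on $L'$ commutes with $\Delta$. Since
\[ T^p-aT=\prod_{j\in\bbF_p}(T-jc), \]
the operator $\Delta$ is diagonalizable over $K'$, with eigenvalues in $\bbF_pc$.

The non-zero eigenvectors of $\Delta$ form a $\Gamma$-stable subgroup $M$ of $(L')^*$ containing $(K')^*$. The quotient $M/(K')^*$ is killed by $p$, so it is an $\bbF_p[\Gamma]$-module. Consider the homomorphism of $\bbF_p[\Gamma]$-modules
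\[ M/(K')^*\longrightarrow\bbF_pc,\qquad y\longmapsto\frac{\Delta y}{y}. \]
It is surjective, because $\Delta\neq 0$. As $|\Gamma|$ is prime to $p$, averaging an $\bbF_p$-linear section over $\Gamma$ gives a $\Gamma$-equivariant section. Let $y\in M$ represent the image of $c$ under this section. Then $\Delta y=cy$, and the group generated by $y$ and $(K')^*$ is $\Gamma$-stable.

Consequently $K'(y)$ is a $\Gamma$-stable subfield of $L'$ of degree $p$ over $K'$. We have $\lambda(1)=0$ by assumption, and
\[ \lambda(y^j)=\frac{1}{jc}\,\lambda\big(\Delta(y^j)\big)=0\qquad\text{for }1\leqslant j\leqslant p-1. \]
Thus $\lambda$ vanishes on $K'(y)$. The fixed field $K'(y)^\Gamma$ lies in $L$ and has degree $p$ over $K$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

\begin{proof}[Proof of part (a)]
Replacing $K$ by $K(L^p)$, we may assume that $L^p\subset K$. We argue by induction on $r$. For $r=1$ the assertion is the definition of exactness.

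Let $r\geqslant 2$ and set $\lambda(f)=\int f\omega$. Since $\omega$ is exact, $\lambda(1)=0$. By Proposition~\ref{prop.kernel}, there is an $x_1\in L\setminus K$ such that $\lambda$ vanishes on $E=K(x_1)$. Complete $x_1$ to a $p$-basis $x_1,y_2,\dots,y_r$ and write
\[ \omega=f\,dx_1\wedge dy_2\wedge\dots\wedge dy_r. \]
Expand $f$ over $E$ in the monomials in $y_2,\dots,y_r$, and let $\varphi\in E$ be the coefficient of $(y_2\cdots y_r)^{p-1}$. If $\varphi$ were non-zero, then $\lambda(x_1^{p-1}\varphi^{-1})$ would be non-zero, contrary to the choice of $x_1$. Hence $\varphi=0$.

This says that $f\,dy_2\wedge\dots\wedge dy_r$ is an exact volume form on $L/E$. By the induction hypothesis it equals $dx_2\wedge\dots\wedge dx_r$ in $\Omega^{r-1}_{L/E}$ for some $x_2,\dots,x_r\in L$. The kernel of $\Omega^{r-1}_{L/K}\to\Omega^{r-1}_{L/E}$ is $dx_1\wedge\Omega^{r-2}_{L/K}$. Taking the exterior product with $dx_1$, we obtain $\omega=dx_1\wedge\dots\wedge dx_r$.
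\end{proof}

\begin{proof}[Proof of part (b)]
Every extension of type $(n,\e)$ carries an exact volume form, and $\ed(L/K,\omega)\geqslant\ed(L/K)$. The lower bound therefore follows from Theorem~\ref{thm.rs}.

For the upper bound we adapt the argument of \cite[Section 5]{RS}. Write $\omega=dx_1\wedge\dots\wedge dx_r$. Since $\omega\neq 0$, the $x_i$ form a $p$-basis of $L/K(L^p)$, so $L=S(x_1,\dots,x_r)(L^p)$. Iterating this equality shows that the $x_i$ generate $L$ over $S$. By Proposition~\ref{prop.pickert}(a), after reordering they form a normal generating sequence. Changing the sign of $x_1$ if necessary, we keep the formula for $\omega$.

Neither $\omega$ nor normality is affected if we replace $x_1$ by $x_1+s$ with $s\in S$. This replaces $z=x_1^{q_1}\in S$ by $z+s^{q_1}$. Since $S/K$ is separable, the $q_1$th powers of a $K$-basis of $S$ again form a $K$-basis. Since $K$ is imperfect, it is infinite. It follows that the elements $z+s^{q_1}$ are Zariski dense in the $K$-vector space $S$. They cannot all lie in the finitely many proper intermediate fields of $S/K$, so we may assume that $S=K(z)$.

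Let $z=a_1,a_2,\dots,a_t\in S$ be the coefficients in Proposition~\ref{prop.pickert}(b), where $t=\tau(1,\e)$. Let $K_0\subset K$ be generated over $k$ by the $n$ non-leading coefficients of the minimal polynomial of $z$, together with the coordinates of $a_2,\dots,a_t$ in the basis $1,z,\dots,z^{n-1}$. Then
\[ \trdeg(K_0/k)\leqslant nt=\tau(n,\e). \]
The field $K_0(z)$ has degree $n$ over $K_0$ and contains every $a_j$. Hence $L_0=K_0(z,x_1,\dots,x_r)$ has degree at most $nq_1\cdots q_r=[L:K]$ over $K_0$. Since $L_0$ and $K$ generate $L$, we conclude that $L=L_0\otimes_{K_0}K$. Finally, $\omega$ comes from $\Omega^r_{L_0/K_0}$, because $x_1,\dots,x_r\in L_0$.
\end{proof}

\begin{remark}
Take $k$ perfect, $L=k(t_1,\dots,t_r)$ and $K=L^p$. Then part (a) says that a rational function $f\neq 0$ is the Jacobian determinant of $r$ rational functions if and only if $\int f\,dt_1\wedge\dots\wedge dt_r=0$.
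\end{remark}

\section{Simple Lie algebras of Cartan type}\label{sect.lie}

We will use the following classical facts; see \cite[Section 4.2]{St} and~\cite{PS}. The uniqueness statement goes back to Kreknin~\cite{Kr}.

\begin{proposition}\label{prop.cartan}
Let $F$ be an algebraically closed field of characteristic $p>3$, and let $\Lambda=F[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$ with $r\geqslant 2$. Let $\s$ be the second derived algebra of the Lie algebra of derivations of $\Lambda$ annihilating $dy_1\wedge\dots\wedge dy_r$. Then $\s$ is simple and contains $\partial_j$ and $y_i\partial_j$ for all $i\neq j$. The stabilizer in $\s$ of the maximal ideal of $\Lambda$ is the only subalgebra of $\s$ of codimension $r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.lie}]
Set $\s=\s(L/K,\omega)$. Since $\tau(1,(1,\dots,1))=r$, Theorem~\ref{thm.main}(b) shows that $(L/K,\omega)$ descends to a field of transcendence degree at most $r$. The construction of $\s$ commutes with extension of scalars, so $\ed(\s)\leqslant r$.

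For the lower bound we first recover $L$ from $\s$. Write $\omega=dx_1\wedge\dots\wedge dx_r$, and let $\overline K$ be an algebraic closure of $L$. The elements $y_i=x_i\otimes 1-1\otimes x_i$ identify $L\otimes_K\overline K$ with the algebra $\Lambda$ of Proposition~\ref{prop.cartan}. Thus $\s\otimes_K\overline K$ has a unique subalgebra $\mathfrak m$ of codimension $r$. It is the kernel of the map
\[ \s\otimes_K\overline K\longrightarrow\overline K^{\,r},\qquad D\otimes c\longmapsto\big(c\,D(x_1),\dots,c\,D(x_r)\big). \]
Let $K'$ be the smallest extension of $K$ in $\overline K$ over which the subspace $\mathfrak m$ is defined. The displayed map is defined over $L$, so $K'\subset L$.

Conversely, fix $i$ and choose $j\neq i$. By Proposition~\ref{prop.cartan}, the derivations $\partial_j=\partial/\partial x_j$ and $x_i\partial_j$ lie in $\s$. The plane that they span over $\overline K$ meets $\mathfrak m$ in the line spanned by
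\[ (x_i\partial_j)\otimes 1-\partial_j\otimes x_i. \]
This line is defined over $K'$, so $x_i\in K'$. Hence $K'=L$.

Now suppose that $\s\simeq\s_0\otimes_{K_0}K$, where $\trdeg(K_0/k)=d$. Replacing $K_0$ by the field generated by the structure constants of $\s_0$, we may assume that $K_0$ is finitely generated over $k$. The subalgebras of $\s_0$ of codimension $r$ form a closed subscheme of a Grassmannian over $K_0$. This subscheme has exactly one geometric point. Its residue field $L_0$ is therefore a finite purely inseparable extension of $K_0$, and $KL_0=K'=L$.

Since $k$ is perfect,
\[ [L_0:K_0(L_0^p)]\leqslant[L_0:L_0^p]=p^d. \]
Thus $L_0/K_0$ is generated by $d$ elements, and so is $L/K$. As $L^p\subset K$ and $[L:K]=p^r$, this forces $d\geqslant r$. (This last count is the one used in \cite[Section 9]{RS}.)
\end{proof}

\section{Algebras with non-trivial automorphisms}\label{sect.aut}

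From now on $k$ has arbitrary characteristic. Let $E=k^n$ and $G=\GL(E)$, and let $V=E^*\otimes E^*\otimes E$ be the space of structure constants.

Let $A$ be an $n$-dimensional $K$-algebra. A basis of $A$ gives a point of $V(K)$, and hence an orbit map $G_K\to V$. Denote the closure of its image by $Z_A$. This is an integral $G$-stable $k$-subscheme of $V$. Its generic point is given by the structure constants of $A$ in a generic basis. The structure constants of $A$ in any basis, over any extension of $K$, define a point of $Z_A$. In particular,
\begin{equation}\label{e.crude}
\ed(A)\leqslant\dim(Z_A).
\end{equation}

\begin{proposition}\label{prop.count}
Suppose that the group scheme $\Aut_K(A)$ is non-trivial. Then $\dim(Z_A)\leqslant n^3-n^2$ if $n\geqslant 3$, and $\dim(Z_A)\leqslant 6$ if $n=2$.
\end{proposition}

\begin{proof}
If $A\otimes_K\overline K$ has a non-trivial automorphism, then by the Jordan decomposition it has one which is unipotent, or semisimple of prime order. Otherwise $\Aut_K(A)$ is infinitesimal and $\Char(k)=p>0$. In that case $A\otimes_K\overline K$ has a non-zero derivation $\xi$ with $\xi^p=0$ or $\xi^p=\xi$.

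In each case we denote the automorphism or derivation by $\xi$. Its eigenvalues are algebraic over the prime field, so its Jordan form is defined over $\overline k$. For a tensor space $W$, write $W^\xi$ for the subspace fixed by $\xi$ if $\xi$ is an automorphism, and for the subspace killed by $\xi$ if $\xi$ is a derivation. The generic point of $Z_A$ lies in the $G$-saturation of $V^\xi$, and the centralizer $C$ of $\xi$ in $G$ preserves $V^\xi$. Hence
\begin{equation}\label{e.count}
\dim(Z_A)\leqslant\dim(V^\xi)+n^2-\dim(C).
\end{equation}

Let $m$ be the largest dimension of an eigenspace of $\xi$ on $E$. Filtering $W$ by $\xi$-stable subspaces with one-dimensional quotients, we see that
\begin{equation}\label{e.filter}
\dim\,(W\otimes E)^\xi\leqslant m\dim(W).
\end{equation}
If $m\leqslant n-2$, this gives $\dim(V^\xi)\leqslant n^3-2n^2$, and we are done by~\eqref{e.count}. If $m=n$, then $\xi$ is a non-trivial scalar. In this case $V^\xi=0$ and $C=G$, so $\dim(Z_A)=0$.

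There remains the case $m=n-1$. Here $\dim(C)=m^2+1$, so $n^2-\dim(C)=2m$. We claim that
\begin{equation}\label{e.claim}
\dim(V^\xi)\leqslant m^3+3m.
\end{equation}

Suppose that $\xi$ is unipotent or nilpotent. Then $E$ is the sum of one Jordan block of size $2$ and a trivial summand of dimension $t=n-2$. By the argument used for~\eqref{e.filter}, a tensor product of $i\geqslant 1$ blocks of size $2$ has at most $2^{i-1}$ independent invariants. Thus
\[ \dim(V^\xi)\leqslant t^3+3t^2+6t+4=m^3+3m. \]

Suppose that $\xi$ is diagonalizable. Let its eigenvalues, written additively, be $\alpha$ with multiplicity $m$ and $\beta\neq\alpha$ with multiplicity $1$. The eigenvalues on $V$ are
\[ -\alpha,\qquad-\beta,\qquad\beta-2\alpha,\qquad\alpha-2\beta, \]
with multiplicities $m^3+2m$, $2m^2+1$, $m^2$ and $m$, respectively. If $\alpha=0$, the two middle eigenvalues are non-zero, and~\eqref{e.claim} follows. If $\alpha\neq 0$, then $-\beta$ and $\alpha-2\beta$ cannot both vanish. In this case
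\[ \dim(V^\xi)\leqslant 3m^2+1=m^3+3m-(m-1)^3. \]
This proves the claim.

By~\eqref{e.count} and~\eqref{e.claim}, $\dim(Z_A)\leqslant m^3+5m$. For $m=1$ this equals $6$. For $m\geqslant 2$ it is at most $m^3+2m^2+m=n^3-n^2$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.alg}}\label{sect.alg}

We begin with the lower bound. Let $A$ be the algebra whose $n^3$ structure constants are independent variables over $k$. Suppose that after a finite extension of scalars $A$ descends to $K_0$. Then these variables lie in the field generated over $K_0$ by the $n^2$ entries of a change of basis matrix. Hence $\trdeg(K_0/k)\geqslant n^3-n^2$. This shows that $\ed_l(\Alg_n)\geqslant n^3-n^2$ for every $l$.

It remains to show that $\ed(A)\leqslant n^3-n^2$ for every $n$-dimensional $K$-algebra $A$. This is clear if $K$ is finite. It is also clear if $n=1$, since then $A$ either has zero multiplication or is isomorphic to $K$. Assume that $K$ is infinite and $n\geqslant 2$. We distinguish three cases.

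\smallskip
\emph{Case 1: $\Aut_K(A)$ is trivial.} The scheme-theoretic stabilizer of the generic point of $Z_A$ is then trivial. Hence there is a dense $G$-stable open subscheme $U\subset Z_A$ which is the total space of a $G$-torsor $U\to B$; see \cite[Theorem 4.7]{BF}. The point of $V(K)$ defining $A$ lies in $U$ and maps to the generic point of $B$, since this is true after a generic change of basis. We thus obtain an embedding $k(B)\subset K$.

By Hilbert's Theorem 90, the torsor $U\to B$ has a section over $k(B)$. This section defines a $k(B)$-algebra $A_0$. The points defining $A$ and $A_0\otimes_{k(B)}K$ lie in the same fiber of the torsor, so they differ by an element of $G(K)$. Therefore
\[ \ed(A)\leqslant\dim(B)=\dim(Z_A)-n^2\leqslant n^3-n^2. \]

\emph{Case 2: $\Aut_K(A)$ is non-trivial and $n\geqslant 3$.} The bound follows from~\eqref{e.crude} and Proposition~\ref{prop.count}.

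\smallskip
\emph{Case 3: $\Aut_K(A)$ is non-trivial and $n=2$.} We must show that $\ed(A)\leqslant 4$.

Suppose first that $A$ has a basis of the form $x,x^2$. Let $K_0$ be the field generated over $k$ by the structure constants in this basis. Let $t_1,t_2$ be independent variables over $K$, and consider the basis $x,\ t_1x+t_2x^2$. The coordinates of $x^2$ in this new basis are $-t_1/t_2$ and $1/t_2$. Hence the new structure constants generate the field $K_0(t_1,t_2)$. They define a point of $Z_A$, so Proposition~\ref{prop.count} gives $\trdeg(K_0/k)+2\leqslant 6$, as desired.

If there is no such basis, then the binary cubic form $x\mapsto\det(x,x^2)$ is zero, because $K$ is infinite. In terms of the structure constants $c_{ij}^h$ in any basis, this means that
\[ c_{11}^2=c_{22}^1=0,\qquad c_{11}^1=c_{12}^2+c_{21}^2,\qquad c_{22}^2=c_{12}^1+c_{21}^1. \]
Thus $A$ descends to $k(c_{12}^1,c_{12}^2,c_{21}^1,c_{21}^2)$, and again $\ed(A)\leqslant 4$. This completes the proof of Theorem~\ref{thm.alg}. \qed

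\end{document}
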